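\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\SD}{\mathcal{D}}
\newcommand{\SM}{\mathcal{M}}
\newcommand{\SN}{\mathcal{N}}
\newcommand{\SB}{\mathcal{B}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bX}{\overline{X}}
\newcommand{\bY}{\overline{Y}}
\newcommand{\SolE}[1]{Sol^{\mathrm{E}}_{\bY}(\widetilde{#1})}
\newcommand{\CCirr}{\mathrm{CC}_{\mathrm{irr}}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
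\theoremstyle{remark}
\newtheorem{example}[theorem]{\sc Example}

\title{Fourier transforms of holonomic $\SD$-modules\\
in dimension one via indicial polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kudomi and Takeuchi which expresses
the enhanced solution complex of the Fourier transform of a holonomic
D-module on the affine line through its irregular characteristic cycle.
The multiplicity of an exponential factor is the degree of an indicial
polynomial, and one Gaussian integral shows that the Fourier transform changes
this polynomial only by an affine substitution and a constant factor. Neither
Morse theory nor local Fourier transforms are needed. The theorem was stated
for all simply connected sectors. We show that it fails on wide sectors for the
Airy equation, and prove it under an explicit condition on the sector. The
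companion results at finite points follow from the same argument.
\end{abstract}

\section{Introduction}

Let $X=\CC_z$ be the affine line and $Y=\CC_w$ its dual. A basic problem on the
Fourier transform $\SM^\wedge$ of an algebraic holonomic $\SD_X$-module $\SM$
is to read its singularities from those of $\SM$. For exponential factors the
answer is the stationary phase formula, which goes back to Malgrange
\cite{Mal91}. It is usually proved in two stages. One constructs local Fourier
transforms and relates them to the global one (Bloch-Esnault \cite{BE04},
Garc\'ia L\'opez \cite{Gar04}, Arinkin \cite{Ari08}), and then one computes
them (Fang \cite{Fan09}, Sabbah \cite{Sab08}, Graham-Squire \cite{Gra13}).
D'Agnolo and Kashiwara gave another proof, by enhanced micro-supports
\cite{DK18} and enhanced vanishing cycles \cite{DK23}. Kudomi and Takeuchi
\cite{KT23} described the enhanced solution complex of $\SM^\wedge$ on sectors
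by a Morse theory with several Morse functions. The shortest complete route to
the exponential factors known to us is \cite{Ari08} followed by \cite{Gra13}.
It uses topologies on non-holonomic modules, formal vanishing cycles and
fractional powers of operators, and it treats three kinds of local transform
in turn.

In this paper we prove the main theorem of \cite{KT23} by looking at a single
differential operator $P$. For a Puiseux germ $f$, say at $0$ or $\infty$, we
have
\[
P(e^fz^s)=e^fz^{s+\nu}\bigl(I(s)+o(1)\bigr)\qquad(s\in\CC),
\]
where $I$ is a polynomial whose degree is the multiplicity of $f$ as an
exponential factor of $P$. We integrate this identity against $e^{-zw}$ over a
short segment through the saddle point. The result is the corresponding
identity for the Fourier transform of $P$ and the Legendre transform of $f$.
Hence the two polynomials have the same degree (Proposition \ref{prop:key}).
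Since we work with test functions instead of solutions, no cycles have to be
constructed or counted, and the leading term of Laplace's method is enough.

The other ingredients are known, and we include their short proofs. For
multiplicities as degrees of indicial polynomials see van Hoeij \cite{vH97},
and for the Legendre transform of Puiseux germs see \cite[Section 7.4]{DK18}.
For linear exponential factors the comparison of indicial polynomials is
classical; see \cite[Section 4.2]{Hir09} and \cite[Section 2.3]{LMR26}.
Proposition \ref{prop:sector} is a version of the classical splitting of Stokes
filtrations; compare \cite[Section 6.4]{Sab23}. A related use of saddle points
is due to Etingof, Kazhdan and Polishchuk \cite[Section 2]{EKP02}, who produce
formal solutions of a Fourier transform to bound its rank from below. We have
not found the argument of Proposition \ref{prop:key} in the literature.

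We now state the results, in notation close to that of \cite{KT23}. Let $\bX$
and $\bY$ be the projective lines containing $X$ and $Y$. Let $\SM$ be any
algebraic holonomic $\SD_X$-module and $D\subset X$ its set of singular points.
For $a\in\bX$ we write $N_a(f)$ for the multiplicity of an exponential factor
$f$ of $\SM$ at $a$ (see Section \ref{sec:exp}). For $a\in X$ put
\begin{equation}\label{eq:mu}
\mu_a(\SM)=N_a(0)+\mult_a(\SM)-\rk\SM-\irr_a(\SM).
\end{equation}
Here $\mult_a$ is the multiplicity of $T_a^*X$ in the characteristic cycle,
$\rk$ is the generic rank and $\irr_a$ is the irregularity. Clearly
$\mu_a(\SM)=0$ for $a\notin D$. If $\SM$ is a meromorphic connection and
$a\in D$, then $\mu_a(\SM)$ is the regular rank $N_a(0)$ (Theorem
\ref{thm:phase} (iii)). The irregular characteristic cycle of
\cite[Sections 1 and 4.4]{KT23} is
\[
\CCirr(\SM)=\sum_{a\in D\cup\{\infty\}}\sum_fN_a(f)\,[\Lambda^f]
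+\sum_{a\in D}\mu_a(\SM)\,[T_a^*X],
\]
where $f$ runs over the exponential factors at $a$ and $\Lambda^f$ is the graph
of $f'$. These graphs are taken over sectors and glued over a small punctured
disk at $a$.

Define $\chi\colon T^*X\to T^*Y$ by $\chi(z,w)=(w,-z)$. Over a sufficiently
small punctured disk $B(\infty)^\circ$ at $\infty\in\bY$, the cycle
$\chi(\CCirr(\SM))$ is an unramified covering. Let $d(\SM)$ be its degree. Over
a simply connected open sector $V\subset B(\infty)^\circ$ we can write
\[
\chi(\CCirr(\SM))|_V=\sum_{i=1}^nd_i\,[\Lambda^{g_i}],
\qquad d(\SM)=\sum_{i=1}^nd_i,
\]
with distinct sheets $\Lambda^{g_i}$, Puiseux germs $g_i$ and integers $d_i>0$.

A Stokes direction of an unbounded Puiseux germ is a direction in which its
leading term is purely imaginary. We call $V$ \emph{good} for $g_1,\dots,g_n$
if its closed interval of directions contains at most one Stokes direction of
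each difference $g_i-g_j$ ($i\ne j$). If these differences have pole order at
most $\kappa$, every sector of opening less than $\pi/\kappa$ is good, wherever
it is placed.

\begin{theorem}\label{thm:main}
Let $V\subset B(\infty)^\circ$ be a simply connected open sector. Modulo
bounded functions, $g_1,\dots,g_n$ are the distinct exponential factors of
$\SM^\wedge$ on $V$, and $d_1,\dots,d_n$ are their multiplicities. In
particular $\rk\SM^\wedge=d(\SM)$. If $V$ is good for $g_1,\dots,g_n$, then
\begin{equation}\label{eq:main}
\pi^{-1}\CC_V\otimes\SolE{\SM^\wedge}\simeq
\bigoplus_{i=1}^n\bigl(\EE^{\Re g_i}_{V|\bY}\bigr)^{\oplus d_i}.
\end{equation}
\end{theorem}

This is \cite[Theorem 1.1]{KT23}, together with its extension to all holonomic
modules in \cite[Section 4.4]{KT23}, with one correction. There
\eqref{eq:main} is asserted for every simply connected sector, although the
proof works with a sufficiently small one. \emph{For arbitrary sectors the
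assertion is false.} In Example \ref{ex:airy} it fails on sectors whose opening
exceeds $\pi/\kappa$ by an arbitrarily small amount. So a condition on $V$ is
unavoidable, and the bound $\pi/\kappa$ cannot be raised.

The same argument gives \cite[Theorems 1.2 and 1.3]{KT23}, the former with the
same condition on the sector. For $b\in Y$ let $\CCirr(\SM)^b$ be the part of
$\CCirr(\SM)$ coming from the exponential factors $bz+o(z)$ at $\infty$. Over a
simply connected sector $W$ of a small punctured disk $B(b)^\circ$ write
$\chi(\CCirr(\SM)^b)|_W=\sum_{i=1}^me_i[\Lambda^{h_i}]$, and put
$d(\SM)^b=\sum_ie_i$.

\begin{theorem}\label{thm:finite}
If $W$ is good for $h_1,\dots,h_m,0$, then
\[
\pi^{-1}\CC_W\otimes\SolE{\SM^\wedge}\simeq
\bigoplus_{i=1}^m\bigl(\EE^{\Re h_i}_{W|\bY}\bigr)^{\oplus e_i}
\oplus\bigl(\EE^0_{W|\bY}\bigr)^{\oplus(d(\SM)-d(\SM)^b)}.
\]
If $\SM$ has no exponential factor $bz+o(z)$ at $\infty$, then $\SM^\wedge$ is
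an integrable connection of rank $d(\SM)$ near $b$.
\end{theorem}

\begin{theorem}\label{thm:cc}
For every $b\in Y$ we have
\[
\mult_b(\SM^\wedge)=\sum_{i=1}^me_i\bigl(1+\ord_b(h_i)\bigr)+N_\infty(bz).
\]
If $N_\infty(bz)=0$, then $\Gamma_{\{b\}}(\SM^\wedge)=0$ and
$H^1_{\{b\}}(\SM^\wedge)$ is the direct sum of $d(\SM)-d(\SM)^b$ copies of
$H^1_{\{b\}}(\mathcal{O}_Y)$.
\end{theorem}

The only substantial result we quote is the Hukuhara-Levelt-Turrittin theorem,
in its formal and enhanced forms. It does not involve the Fourier transform,
and \cite{KT23} needs it already to define $\CCirr(\SM)$. Unlike the proof of
\cite[Theorem 1.1]{KT23}, ours applies it to $\SM^\wedge$ as well as to $\SM$.
We do not treat the rapid decay cycles of \cite[Section 5]{KT23}.

\section{Preliminaries}

We identify algebraic $\SD_X$-modules with modules over
$A=\CC[z]\langle\partial_z\rangle$, and refer to \cite{HTT08} for their basic
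properties. The Fourier transform is the exact functor induced by the
isomorphism
\[
A\to A^*=\CC[w]\langle\partial_w\rangle,\quad P\mapsto P^\wedge,\qquad
z^\wedge=-\partial_w,\quad\partial_z^\wedge=w.
\]
Thus $(A/AP)^\wedge=A^*/A^*P^\wedge$.

\subsection{Puiseux germs and exponential factors}\label{sec:exp}

For $a\in\bX$ put $x=z-a$ if $a\neq\infty$ and $x=z$ if $a=\infty$. In both
cases put $\vartheta=x\partial_z$. For $b\in\bY$ define $y$ from $w$ in the
same way. Fix a direction $\theta$ at $a$ and a branch of $\log x$ near it. The
symbols $O$, $o$ and $\sim$ refer to the limit $z\to a$, uniformly in some
sector around $\theta$.

Let $\KK$ be the field of formal Puiseux series at $a$. Its convergent
elements, viewed as functions on sectors around $\theta$, are the
\emph{Puiseux germs} at $(a,\theta)$. They continue analytically to all
directions. The \emph{polar part} of a germ is the sum of its unbounded terms,
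and $\ord_a\geq0$ is its pole order.

By the formal Hukuhara-Levelt-Turrittin theorem (\cite[Chapter 3]{PS03},
\cite[Section 1.2]{DK18}), the $\KK\langle\vartheta\rangle$-module
$\KK\otimes_{\CC[z]}\SM$ has a composition series with quotients
\begin{equation}\label{eq:HLT}
\KK\,e^{f_j}x^{c_j}\qquad(1\le j\le\rk\SM),
\end{equation}
where $c_j\in\CC$ and the $f_j$ are polar parts, unique up to order. The $f_j$
are the \emph{exponential factors} of $\SM$. For any Puiseux germ $f$ we put
\[
N_a(f)=\#\{j\mid f-f_j\text{ is bounded}\},\qquad
\irr_a(\SM)=\sum_j\ord_a(f_j).
\]
We write $N^\wedge_b$ for the multiplicities of $\SM^\wedge$. The numbers
$N_a(f)$, $\irr_a$, $\rk$ and $\mult_a$ are additive in short exact sequences,
and hence so is $\mu_a$.

\subsection{Enhanced solution complexes}

For a holonomic $\SD_Y$-module $\SN$, let $\widetilde\SN$ be its meromorphic
extension to $\bY$ and $K=\SolE{\SN}$ the enhanced solution complex of its
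analytification \cite{DK16}. For a subanalytic open set $U$ we write
$K_U=\pi^{-1}\CC_U\otimes K$. As usual, $\EE^\phi_U=\EE^\phi_{U|\bY}$ is the
enhanced ind-sheaf attached to the set $\{(w,t)\mid w\in U,\ t+\phi(w)\ge0\}$.
We use three facts from the theory of D'Agnolo and Kashiwara.

\begin{enumerate}
\item[(E1)] Every direction at a point $b\in\bY$ has a sectorial neighborhood
$U$ with $K_U\simeq\bigoplus_g\EE^{\Re g}_U$. Here $g$ runs over the
exponential factors of $\SN$ in that direction, repeated according to
multiplicity \cite[Section 1.9 and Lemma 5.4.4]{DK18}.

\item[(E2)] If $U$ is simply connected and relatively compact in the set of
non-singular points of $\SN$ in $Y$, then $K_U\simeq(\EE^0_U)^{\oplus\rk\SN}$
\cite[Section 1.8]{DK18}.

\item[(E3)] Let $U$ be connected and let $\phi,\psi$ be continuous, globally
subanalytic functions on $U$. Then $\Hom(\EE^\phi_U,\EE^\psi_U)$ is $\CC$ if
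$\psi-\phi$ is bounded above, and is $0$ otherwise. This identification is
compatible with composition and restriction.
\end{enumerate}

For (E3), note that by \cite[Section 1.7]{DK18} the space in question is the
limit of $\Hom(\CC_{\{t+\phi\ge0\}},\CC_{\{t+\psi\ge c\}})$ as $c\to+\infty$.
In particular $\EE^\phi_U$ depends on $\phi$ only modulo bounded functions.

\subsection{Indicial polynomials}

Every non-zero $Q\in\KK\langle\vartheta\rangle$ has a unique expression
\begin{equation}\label{eq:ind}
Q=x^\nu\Bigl(I(\vartheta)+\sum_jq_j\vartheta^j\Bigr),
\qquad\nu\in\QQ,\quad0\ne I\in\CC[s],
\end{equation}
in which the $q_j\in\KK$ vanish at $a$. Since $\vartheta x^\nu=
x^\nu(\vartheta+\nu)$, the pair $(\nu,I)$ of a product $Q_1Q_2$ is
\begin{equation}\label{eq:prod}
\bigl(\nu_1+\nu_2,\ I_1(s+\nu_2)I_2(s)\bigr).
\end{equation}
For $0\neq P\in A$ and a Puiseux germ $f$, the \emph{indicial pair of $P$ at
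$f$} is the pair $(\nu,I)$ of $e^{-f}Pe^f$.

\begin{lemma}\label{lem:ind}
Let $\SM=A/AP$ and let $(\nu,I)$ be the indicial pair of $P$ at $f$.
\begin{enumerate}
\item[\rm(i)] $\deg I=N_a(f)$.
\item[\rm(ii)] If $a\ne\infty$ and $f=0$, then
$\nu=\mult_a(\SM)-\rk\SM-\irr_a(\SM)$.
\item[\rm(iii)] Let $s,C\in\CC$. If $u=e^fx^s(C+o(1))$ is holomorphic on a
sector around $\theta$, then $Pu=e^fx^{s+\nu}(C\,I(s)+o(1))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p(z)\partial_z^r$ be the top order term of $P$, so that $r=\rk\SM$. Left
ideals of $\KK\langle\vartheta\rangle$ are principal. Hence the composition
series \eqref{eq:HLT} gives a factorization
\[
P=p\,x^{-r}(\vartheta-\phi_1)\cdots(\vartheta-\phi_r),
\]
where $\vartheta-\phi_j$ kills a non-zero element of $\KK e^{f_j}x^{c_j}$. It
follows that $\phi_j-xf_j'$ has no pole. Conjugation by $e^f$ turns the $j$-th
factor into $\vartheta+xf'-\phi_j$. Its polynomial $I$ has degree $1$ if
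$f-f_j$ is bounded, and degree $0$ otherwise. So (i) follows from
\eqref{eq:prod}. In case (ii) the $j$-th factor has exponent $-\ord_a(f_j)$,
and $p$ vanishes at $a$ to order $\mult_a(\SM)$. So (ii) follows as well.

For (iii) write $u=e^fx^sv$. Cauchy's inequalities give $\vartheta^jv=o(1)$ for
$j\geq1$ on a smaller sector. Thus $\vartheta^j(x^sv)=x^s(Cs^j+o(1))$, and we
apply \eqref{eq:ind}.
\end{proof}

\subsection{The Legendre transform}

A Puiseux germ $f$ at $(a,\theta)$ is \emph{admissible} if $x^2f''$ is
unbounded. The remaining germs are the bounded ones if $a\ne\infty$, and those
of the form $bz+O(1)$ if $a=\infty$. For admissible $f$ we have
\begin{equation}\label{eq:lambda}
f''\sim c\,x^{\lambda-2},\qquad c\neq0,\qquad|x^\lambda|\to\infty.
\end{equation}
Here $\lambda\ne1$, because a derivative has no term in $x^{-1}$. Let
$b\in\bY$ be the limit of $f'$. The equation $w=f'(z)$ gives
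$y\sim c\,x^{\lambda-1}/(\lambda-1)$. So $f'$ sends $\theta$ to a direction
$\eta$ at $b$, and its inverse $z=\zeta(w)$ is a Puiseux germ at $(b,\eta)$.
Let $\xi(w)$ be the value of $x$ at $z=\zeta(w)$. For some constant $\gamma$ we
have
\begin{equation}\label{eq:xi}
\log\xi=\gamma+\frac{\log y}{\lambda-1}+o(1).
\end{equation}
The \emph{Legendre transform} of $f$ is the germ
$g(w)=f(\zeta(w))-\zeta(w)w$ at $(b,\eta)$.

\begin{lemma}\label{lem:leg}
We have $g'=-\zeta$, that is, $\chi(\Lambda^f)=\Lambda^g$. The map
$(a,\theta,f)\mapsto(b,\eta,g)$ is a bijection between admissible germs on
$\bX$ and on $\bY$. It induces a bijection between their classes modulo bounded
germs.
\end{lemma}

\begin{proof}
Differentiation gives $g'=-\zeta$ and $g''=-1/f''(\zeta)$. Hence $y^2g''$ has
the size of $\xi^\lambda$, and $g$ is admissible. The inverse map is the same
construction with the opposite sign: $z=-g'(w)$ and $f=g+zw$.

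Let $f_1=f+h$ with $h$ bounded. Then $h'=O(x^{-1})=o(x^{\lambda-1})$. So $f_1$
has the same $c,\lambda,b,\eta$ as $f$, and $\xi_1\sim\xi$. From
$f'(\zeta_1)-f'(\zeta)=-h'(\zeta_1)$ and \eqref{eq:lambda} we get
$\zeta_1-\zeta=O(\xi^{1-\lambda})$. Therefore
\[
g_1-g=h(\zeta_1)+f(\zeta_1)-f(\zeta)-f'(\zeta)(\zeta_1-\zeta)
=h(\zeta_1)+O(\xi^{-\lambda})
\]
is bounded. The same reasoning applies to the inverse map.
\end{proof}

\section{Enhanced solution complexes on sectors}

This section concerns only the size of the sectors. For sufficiently small
sectors around a given direction, (E1) can be used in its place.

Let $\SN$ be a holonomic $\SD_Y$-module and $K=\SolE{\SN}$. Let $B$ be a disk
centered at $b\in\bY$ whose closure contains neither $\infty$ nor a singular
point of $\SN$, except possibly $b$ itself. Consider a sector
\[
V=\{w\in B\setminus\{b\}\mid\alpha<\arg y<\beta\},\qquad\beta-\alpha\le2\pi.
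\]
Let $g_1,\dots,g_n$ be Puiseux germs, convergent on a larger punctured disk,
which represent the distinct exponential factors of $\SN$ on $V$ modulo bounded
germs. Let $d_1,\dots,d_n$ be their multiplicities, and put
$E=\bigoplus_i(\EE_V^{\Re g_i})^{\oplus d_i}$.

\begin{proposition}\label{prop:sector}
If $V$ is good for $g_1,\dots,g_n$, then $K_V\simeq E$.
\end{proposition}

\begin{proof}
For connected $U\subset V$ put $\fB(U)=\End(E_U)$. By (E3) this is the algebra
of block matrices whose $(i,j)$ block is zero unless $\Re(g_i-g_j)$ is bounded
above on $U$. Suppose we have isomorphisms $\Psi'\colon K_{U'}\to E_{U'}$ and
$\Psi''\colon K_{U''}\to E_{U''}$, with $U'$, $U''$ and $U'\cap U''$ connected.
Suppose also that their transition matrix $S=\Psi''\Psi'^{-1}$ factors as
\begin{equation}\label{eq:fact}
S=S''S',\qquad S'\in\fB(U')^\times,\quad S''\in\fB(U'')^\times.
\end{equation}
Then $S'\Psi'$ and $S''^{-1}\Psi''$ agree on $U'\cap U''$. Comparing the
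Mayer-Vietoris triangle $K_{U'\cap U''}\to K_{U'}\oplus K_{U''}\to
K_{U'\cup U''}\overset{+1}{\to}$ with that of $E$, we obtain
$K_{U'\cup U''}\simeq E_{U'\cup U''}$.

By (E1) and compactness there are a smaller concentric disk $B'$, a subdivision
$\alpha=t_0<\dots<t_l=\beta$ and a small $\delta>0$ such that $K$ and $E$ are
isomorphic on each of the sectors
\[
V_k=\{w\in V\cap B'\mid t_{k-1}-\delta<\arg y<t_k+\delta\}.
\]
We may assume that for $0<k<l$ the interval $[t_k-\delta,t_k+\delta]$ contains
no Stokes direction. We glue $U'=V_1\cup\dots\cup V_k$ and $U''=V_{k+1}$, by
induction on $k$.

On $U'\cap U''$ the $\Re g_i$ are totally ordered near $b$. After renumbering,
$\fB(U'\cap U'')$ is therefore the algebra of block upper triangular matrices.
Let $\fn$ be its strictly upper triangular part. As $V$ is good, each $g_i-g_j$
has no Stokes direction in the closed interval of at least one of $U'$ and
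$U''$. Hence each block of $\fn$ lies in $\fB(U')$ or in $\fB(U'')$. The
diagonal blocks lie in both, so in proving \eqref{eq:fact} we may assume
$S\in1+\fn^q$ with $q\ge1$. Write $S=1+n'+n''$ with $n'\in\fn^q\cap\fB(U')$ and
$n''\in\fn^q\cap\fB(U'')$. Then
\[
(1+n'')^{-1}S(1+n')^{-1}\in1+\fn^{q+1}.
\]
Since $\fn$ is nilpotent, repeating this step proves \eqref{eq:fact}. Thus $K$
and $E$ are isomorphic on $V\cap B'$.

Finally take $U'=V\cap B'$ and $U''=V\setminus\overline{B''}$ for a still
smaller disk $B''$. The $g_i$ are bounded on $U''$. So $K_{U''}\simeq E_{U''}$
by (E2), and \eqref{eq:fact} holds because $\fB(U'')$ is the full matrix
algebra.
\end{proof}

\begin{example}\label{ex:airy}
Let $\SM=A/A(\partial_z-z^2)$. Then $\SM^\wedge=A^*/A^*(w-\partial_w^2)$ is the
Airy module. The $g_i$ of Theorem \ref{thm:main} are $\pm g$ with
$g=\frac23w^{3/2}$, so $\kappa=3/2$. For $R>0$ and $0<\delta<\pi/6$ put
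\[
V_k=\Bigl\{|w|>R,\ \Bigl|\arg w-\frac{2\pi k}3\Bigr|<\frac\pi3+\delta\Bigr\}
\qquad(k=0,1,2),
\]
and define $g$ on $V_k$ by this branch of $\arg w$. These sectors have opening
$\pi/\kappa+2\delta$. We claim that \eqref{eq:main} fails on at least one of
them.

Suppose not, and let $K=\SolE{\SM^\wedge}$. Let $\sigma_k$ be the automorphism
$\mathrm{diag}(1,-1)$ of
$K_{V_k}\simeq\EE_{V_k}^{\Re g}\oplus\EE_{V_k}^{-\Re g}$. On each of the three
overlaps $\Re g$ is unbounded above and below. By (E3) the two decompositions
of $K$ there have the same summands. Since $g$ changes sign after a full turn,
we get
\[
\sigma_0=\sigma_1,\qquad\sigma_1=\sigma_2,\qquad\sigma_2=-\sigma_0
\]
on the respective overlaps. Now $\SM^\wedge$ has no singular point in
$\Delta=\{|w|<2R\}$, so $K_\Delta\simeq(\EE^0_\Delta)^{\oplus2}$ by (E2). In
this trivialization each $\sigma_k$ is a constant invertible matrix on
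$V_k\cap\Delta$. The three relations give $\sigma_0=-\sigma_0$, a
contradiction.
\end{example}

\section{Fourier transforms and their exponential factors}

\subsection{Fourier transforms of differential operators}

Throughout this subsection $P\in A$ is non-zero.

\begin{proposition}\label{prop:key}
Let $f$ be an admissible germ and $g$ its Legendre transform. Let $(\nu,I)$ be
the indicial pair of $P$ at $f$, and $(\hat\nu,\hat I)$ that of $P^\wedge$ at
$g$. With $\lambda,\gamma$ as in \eqref{eq:lambda} and \eqref{eq:xi}, we have
\[
\hat I(\sigma(s))=e^{\gamma\nu}I(s),\qquad\text{where}\quad
\sigma(s)=\frac{s+1-\lambda/2}{\lambda-1}.
\]
In particular $\deg\hat I=\deg I$.
\end{proposition}

\begin{proof}
\emph{Step 1: a segment through the saddle point.}
For a constant $\varepsilon\in\CC$ with $0<|\varepsilon|\le1/2$ put
\[
z_t=\zeta+\varepsilon\xi t\quad(-1\le t\le1),\qquad
T=-\varepsilon^2\xi^2f''(\zeta)\sim-c\,\varepsilon^2\xi^\lambda.
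\]
These are Puiseux germs in $w$, and $|T|\to\infty$ like a power of $|y|$.
Choose $\arg\varepsilon$ so that $|\arg T|\le\pi/4$ on a sector around $\eta$.
Since $f'(\zeta)=w$ and $f'''=O(x^{\lambda-3})$, Taylor's formula gives
\[
f(z_t)-z_tw=g(w)+\Phi(t),\qquad
\bigl|\Phi(t)+\tfrac12Tt^2\bigr|\le C_0|\varepsilon|\,|T|\,|t|^3,
\]
with $C_0$ independent of $\varepsilon$, $t$ and $w$. Fix $|\varepsilon|$ with
$C_0|\varepsilon|\le1/10$. Then
\begin{equation}\label{eq:gauss}
\Re\Phi(t)\le-\tfrac14|T|t^2\qquad(-1\le t\le1).
\end{equation}
For $u=e^fx^sp$, where $s\in\CC$ and $p$ is a Puiseux germ, we define a
holomorphic function of $w$ by
\begin{equation}\label{eq:J}
Ju=\int_{z_{-1}}^{z_1}e^{-zw}u(z)\,dz
=\varepsilon\,e^g\,\xi^{s+1}\int_{-1}^1
e^{\Phi(t)}(1+\varepsilon t)^s\,p(z_t)\,dt.
\end{equation}

\emph{Step 2: the leading term.}
Suppose that $p=C+o(1)$, and put $t=\tau|T|^{-1/2}$ in the last integral. For
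fixed $\tau$ the integrand is $C\exp(-T\tau^2/(2|T|))+o(1)$. By
\eqref{eq:gauss} it is bounded by a constant times $e^{-\tau^2/4}$. By
dominated convergence the integral over $t$ equals $(2\pi/T)^{1/2}(C+o(1))$.
Using \eqref{eq:xi} we obtain
\begin{equation}\label{eq:lead}
J(e^fx^sp)=k\,e^{\gamma s}\,e^gy^{\sigma(s)}\bigl(C+o(1)\bigr),
\end{equation}
where $k\ne0$ is a constant independent of $s$ and $p$.

\emph{Step 3: the action of $A$.}
Call a holomorphic function $v$ on a sector around $\eta$ negligible if
$e^{-g}v=O(|y|^\rho)$ on that sector for every real $\rho$. By Cauchy's
inequalities the germs of negligible functions form an $A^*$-module.
Integration by parts and differentiation of \eqref{eq:J} give
\begin{align*}
J(\partial_zu)-w\,Ju&=\Bigl[e^{-z_tw}u(z_t)\Bigr]_{t=-1}^{t=1},\\
J(zu)+\partial_wJu&=\Bigl[\frac{dz_t}{dw}\,e^{-z_tw}u(z_t)\Bigr]_{t=-1}^{t=1}.
\end{align*}
By \eqref{eq:gauss} the right hand sides are at most $|e^g|\,e^{-|T|/4}$ times
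a power of $|y|$, so they are negligible. For fixed $s$ the functions $e^fx^sp$
form an $A$-module. Hence $J(Pu)-P^\wedge Ju$ is negligible.

\emph{Step 4: comparison.}
Take $u=e^fx^s$. Then $Pu=e^fx^{s+\nu}p$ for a Puiseux germ $p=I(s)+o(1)$. By
\eqref{eq:lead} and Lemma \ref{lem:ind} (iii),
\begin{align*}
J(Pu)&=k\,e^{\gamma s}\,e^gy^{\sigma(s+\nu)}
\bigl(e^{\gamma\nu}I(s)+o(1)\bigr),\\
P^\wedge Ju&=k\,e^{\gamma s}\,e^gy^{\sigma(s)+\hat\nu}
\bigl(\hat I(\sigma(s))+o(1)\bigr).
\end{align*}
For all but finitely many $s$ both leading coefficients are non-zero. As the
difference is negligible, the leading terms then coincide. This gives the
asserted identity of polynomials.
\end{proof}

The linear germs need no integral. The index of a linear map will mean the
dimension of its kernel minus that of its cokernel, both being finite.

\begin{lemma}\label{lem:lin}
Let $\SM=A/AP$ and $a\in X$. Then $N^\wedge_\infty(-aw)=\mu_a(\SM)$, and the
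map $z-a\colon\SM\to\SM$ has index $\mu_a(\SM)-N_a(0)$.
\end{lemma}

\begin{proof}
Write $P=\sum c_{ij}x^i\partial_z^j$ with $x=z-a$. Let $\nu$ be the minimum of
$i-j$ over the non-zero terms, and $(i_0,j_0)$ the largest pair attaining it.
We have $e^{aw}P^\wedge e^{-aw}=\sum c_{ij}(-\partial_w)^iw^j$. With
$[s]_j=s(s-1)\cdots(s-j+1)$,
\[
x^i\partial_z^j\,x^s=[s]_j\,x^{s+i-j},\qquad
(-\partial_w)^iw^j\,w^s=(-1)^i[s+j]_i\,w^{s-(i-j)}.
\]
The terms with $i-j=\nu$ dominate both as $x\to0$ and as $w\to\infty$. So Lemma
\ref{lem:ind} (i) gives $N_a(0)=j_0$ and $N_\infty^\wedge(-aw)=i_0$. Lemma
\ref{lem:ind} (ii) and \eqref{eq:mu} give $\mu_a(\SM)=j_0+\nu=i_0$.

By the snake lemma, $x$ has the same kernel and cokernel on $A/AP$ as right
multiplication by $P$ has on $A/xA=\CC[\partial_z]$. The latter map sends
$\partial_z^k$ to $\sum c_{ij}[k]_i\,\partial_z^{k-i+j}$. This has degree at
most $k-\nu$, with equality for all large $k$. So the index is $\nu$.
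\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}

We first pass from operators to modules.

\begin{theorem}\label{thm:phase}
Let $\SM$ be a holonomic $A$-module.
\begin{enumerate}
\item[\rm(i)] If $(b,\eta,g)$ is the Legendre transform of an admissible germ
$(a,\theta,f)$, then $N_b^\wedge(g)=N_a(f)$.
\item[\rm(ii)] For $a\in X$ we have $N^\wedge_\infty(-aw)=\mu_a(\SM)$.
\item[\rm(iii)] For $a\in X$ the map $z-a\colon\SM\to\SM$ has index
$\mu_a(\SM)-N_a(0)$. In particular $\mu_a(\SM)=N_a(0)$ if it is bijective.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\SM=A/AP$ this follows from Proposition \ref{prop:key} and Lemmas
\ref{lem:ind} (i) and \ref{lem:lin}. By additivity, if the theorem holds for
two terms of a short exact sequence, it holds for the third. Holonomic modules
have finite length, and a simple one which is torsion over $\CC[z]$ has the
form $A/A(z-a')$. So the theorem holds for holonomic torsion modules.

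Any simple holonomic module is $A/L$ for a left ideal $L\neq0$. Take a non-zero
$P\in L$ of least order. Division by $P$ over $\CC(z)$ shows that $L/AP$ is
torsion. The exact sequence $0\to L/AP\to A/AP\to A/L\to0$ proves the theorem
for $A/L$, and hence for every $\SM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a direction $\eta$ of $V$. A Puiseux germ at $(\infty,\eta)$ is either
admissible or of the form $-aw+O(1)$. By Lemma \ref{lem:leg} and Theorem
\ref{thm:phase}, the following list therefore gives the exponential factors of
$\SM^\wedge$ at $(\infty,\eta)$, modulo bounded germs and without repetition:
\begin{enumerate}
\item[(a)] those Legendre transforms $g$ of admissible exponential factors
$(a,\theta,f)$ of $\SM$ which lie at $(\infty,\eta)$, with multiplicity
$N_a(f)$;
\item[(b)] the germs $-aw$ with $\mu_a(\SM)\ne0$, with multiplicity
$\mu_a(\SM)$.
\end{enumerate}
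This is also the list of the sheets of $\chi(\CCirr(\SM))$ over $V$. Indeed,
$\chi(T_a^*X)=\Lambda^{-aw}$ accounts for (b). An exponential factor $f$ with
bounded derivative contributes nothing over $B(\infty)^\circ$. Any other $f$ is
admissible with $b=\infty$. Its sheets over $V$ are the graphs of $-\zeta=g'$
for the branches $\zeta$ of the inverse of $f'$, which accounts for (a).

This proves the first assertion. The multiplicities of the exponential factors
add up to the generic rank, so $\rk\SM^\wedge=\sum_id_i=d(\SM)$. Proposition
\ref{prop:sector} now gives \eqref{eq:main}.
\end{proof}

\subsection{The proofs of Theorems \ref{thm:finite} and \ref{thm:cc}}

Let $b\in Y$. Every unbounded Puiseux germ at $b$ is admissible, and is the
Legendre transform of an admissible germ $bz+o(z)$ at $\infty$. As above, Lemma
\ref{lem:leg} and Theorem \ref{thm:phase} (i) show that the $h_i$ represent the
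non-zero exponential factors of $\SM^\wedge$ at $b$, with multiplicities $e_i$.
Hence
\begin{equation}\label{eq:b}
N_b^\wedge(0)=d(\SM)-d(\SM)^b,\qquad
\irr_b(\SM^\wedge)=\sum_ie_i\ord_b(h_i).
\end{equation}
Proposition \ref{prop:sector} gives the isomorphism in Theorem
\ref{thm:finite}.

The Fourier transform of $\SM^\wedge$ is the pull-back of $\SM$ by
$z\mapsto-z$. So Theorem \ref{thm:phase} (ii), applied to $\SM^\wedge$, reads
$\mu_b(\SM^\wedge)=N_\infty(bz)$. By \eqref{eq:mu} and \eqref{eq:b} this is the
formula in Theorem \ref{thm:cc}. If $\SM$ has no exponential factor $bz+o(z)$,
it gives $\mult_b(\SM^\wedge)=0$. This is the last assertion of Theorem
\ref{thm:finite}.

Finally assume $N_\infty(bz)=0$, so that $\mu_b(\SM^\wedge)=0$. Holonomic
modules supported at $b$ are direct sums of copies of
$\SB=H^1_{\{b\}}(\mathcal O_Y)$, and $\mu_b(\SB)=1$. The function $\mu_b$ is
additive, and it is non-negative by Theorem \ref{thm:phase} (ii). Hence
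$\Gamma_{\{b\}}(\SM^\wedge)=0$, and we have an exact sequence
\[
0\longrightarrow\SM^\wedge\longrightarrow\SM^\wedge[(w-b)^{-1}]
\longrightarrow H^1_{\{b\}}(\SM^\wedge)\longrightarrow0.
\]
By Theorem \ref{thm:phase} (iii) the value of $\mu_b$ on the middle term is
$N_b^\wedge(0)$. So the last term is the sum of $d(\SM)-d(\SM)^b$ copies of
$\SB$. \qed

\end{document}
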